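\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}%
  \z@{\medskipamount}{-\fontdimen2\font}%
  {\normalfont\bfseries}}
\makeatother

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Dom}{\mathscr{D}}
\newcommand{\Gen}{\mathscr{G}}
\newcommand{\Ahl}{\mathscr{A}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}

\title[Linear Levi-flat hypersurfaces in K3 surfaces]{A short proof that almost every K3 surface contains infinitely many linear Levi-flat hypersurfaces}
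\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lequen proved that almost every K3 surface contains infinitely many linear Levi-flat hypersurfaces, whose Ahlfors classes are dense in the isotropic quadric of $H^{1,1}$. We give a short proof. Like the original one, it starts from the surfaces constructed by Koike and Uehara. Existence, infinitude and density then follow together from one application of Moore's ergodicity theorem, to the stabilizer of a hemisphere of the quadric. The required measurability comes from the Arzel\`a--Ascoli theorem.
\end{abstract}

\maketitle

\section{Introduction}

A real hypersurface of a complex surface is \emph{Levi-flat} if it is foliated by complex curves. Whether compact real analytic examples exist depends strongly on the ambient manifold. Lins Neto \cite{LN} excluded their analogues in projective spaces of dimension at least three, whereas in a two-dimensional complex torus every real subtorus of codimension one is Levi-flat. Hypersurfaces modelled on these subtori are called \emph{linear}. Among K3 surfaces, Levi-flat hypersurfaces have been studied in Kummer surfaces, for instance by Ohsawa \cite{Oh}.

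Koike and Uehara \cite{KU} obtained $19$-dimensional families of K3 surfaces containing linear Levi-flat hypersurfaces, by a gluing construction based on a linearization theorem of Arnol'd \cite{Ar}. Lequen then showed that such hypersurfaces are abundant in almost every K3 surface. The foliation of a linear Levi-flat hypersurface in a K3 surface $X$ determines an isotropic line of $H^{1,1}(X,\R)$ for the intersection form $q$, called its \emph{Ahlfors class}. The purpose of this note is to give a simpler proof of his result, which reads as follows.

\begin{thm}[Lequen {\cite[Th\'eor\`eme 1]{Le}}]\label{main}
For almost every point $\xi$ of the period domain, every marked K3 surface $(X,\phi)$ with period $\xi$ contains infinitely many linear Levi-flat hypersurfaces, and their Ahlfors classes are dense in the quadric $\{q=0\}\subset\PP(H^{1,1}(X,\R))$.
\end{thm}

The proof in \cite{Le} has four stages. A Borel set of glued periods of positive measure is obtained by following the constants through the proof of the linearization theorem. Moore's theorem, used as in Verbitsky's work \cite{Ve}, spreads it to a set of full measure. A refinement of Moore's theorem for measurable tilings then gives infinitely many hypersurfaces. Finally, density is deduced from convex hulls in hyperbolic space and the ergodic theorem for a foliated geodesic flow, by an argument that Lequen attributes to Deroin and that adapts an idea of Ghys \cite{Gh}.

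We keep from \cite{Le} the plan of combining the theorem of Koike and Uehara with ergodicity, the equivariant family of sets of Ahlfors classes, and the fibration of the period domain by the Diophantine parameter. We make two changes.

First, the quadric is a sphere on which $SO^\circ(1,19)$ acts by M\"obius transformations, and a hemisphere has a \emph{non-compact} stabilizer. Moore's theorem therefore applies directly to the event that the hemisphere contains an Ahlfors class. As the images of a hemisphere form a base of the topology, this replaces the last three stages. Ergodicity on spaces of round spheres is a classical case of Moore's theorem, and the conclusion resembles the fullness of limit sets of invariant random subgroups (see \cite{ABB,GL}).

Second, we consider \emph{all} linear Levi-flat hypersurfaces, and not only those produced by gluing. Measurability then follows from a normal families argument. We need no uniformity in Arnol'd's theorem and no computation of the Ahlfors classes of the glued surfaces. No result of \cite{Le} is used.

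Almost every period has Picard number zero, so one recovers the following consequence, also drawn in \cite{Le}.

\begin{coro}
The conclusion of Theorem \ref{main} holds for some K3 surface that is neither projective nor Kummer.
\end{coro}

\paragraph{Organization of the paper.} Section \ref{sec:KU} defines linear Levi-flat hypersurfaces and recalls how they arise from gluing. Section \ref{sec:exist} shows that they exist for a set of periods that is not null. Theorem \ref{main} is proved in Section \ref{sec:dense}, with the help of a measurability lemma established in the appendix.

\section{The Koike--Uehara construction}\label{sec:KU}

We describe the hypersurfaces through their neighbourhoods, which is the form best suited to taking limits.

\paragraph{Linear Levi-flat hypersurfaces.}
Let $T=\R^3/\Z^3$ and $N=T\times(-1,1)$, and write $s$ for the last coordinate. An endomorphism $J$ of $\R^4$ with $J^2=-1$ defines a constant complex structure on $N$. We denote the resulting complex surface by $N_J$.

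\begin{defn}
A \emph{collar} in a complex surface $X$ is a pair $(J,f)$, where $f\colon N_J\to X$ is holomorphic and injective, hence an open embedding. A \emph{linear Levi-flat hypersurface} of $X$ is a set $L=f(T\times\{0\})$, where $(J,f)$ is a collar.
\end{defn}

Thus $L$ is real analytic, and a neighbourhood of $L$ is biholomorphic to a neighbourhood of a real $3$-dimensional subtorus in the complex torus $(\R^4/\Z^4,J)$. This is the definition used in \cite{Le}. The leaves of $L$ are the images of the planes parallel to the complex line $\R^3\cap J\R^3$. This line is the kernel of the non-zero constant $1$-form
\[
\eta_J:=(ds\circ J)|_{\R^3}
\]
on $T$.

\begin{example}\label{ex:annulus}
Consider a unitary flat line bundle over $\C/(\Z+\tau\Z)$ with monodromies $e^{2i\pi x}$ and $e^{2i\pi y}$. We call the set of vectors whose norm lies strictly between two given positive numbers a \emph{flat annulus bundle}. Through $(z,w)\mapsto(z,e^{2i\pi w})$, it is the quotient of a slab $\{c<\operatorname{Im}w<d\}\subset\C^2$ by the translations $(1,x)$, $(\tau,y)$ and $(0,1)$. These vectors form a real basis of $\C\times\R$, so the quotient is biholomorphic to some $N_J$. A surface containing a flat annulus bundle as an open set therefore contains a linear Levi-flat hypersurface.
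\end{example}

\paragraph{The glued surfaces.}
A pair $(x,y)\in\R^2$ is \emph{Diophantine} if there are $C,\kappa>0$ such that $\operatorname{dist}(n(x,y),\Z^2)\geq Cn^{-\kappa}$ for all integers $n\geq1$. By the Borel--Cantelli lemma, almost every pair is Diophantine.

Koike and Uehara \cite[Section 2]{KU} take two copies of $\PP^2(\C)$, each blown up at nine points of a smooth cubic. The data are chosen so that the strict transforms of the cubics are isomorphic, with mutually dual flat normal bundles of Diophantine monodromy. By Arnol'd's theorem both curves have holomorphic tubular neighbourhoods. After a thinner tube is removed from each, the two surfaces are glued along a flat annulus bundle. The result is a K3 surface, and it contains a linear Levi-flat hypersurface by Example \ref{ex:annulus}. The only other fact we need about these surfaces is Theorem \ref{thm:KU} below.

\section{Existence for a non-null set of periods}\label{sec:exist}

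On a manifold, the words \emph{null} and \emph{almost every} refer to the Lebesgue measure class.

\paragraph{K3 surfaces and periods.}
The facts in this paragraph are classical; see \cite[Chapters 6--8]{Hu}. Let $(\Lambda,q)$ be the K3 lattice, of signature $(3,19)$, and put $\Lambda_\R=\Lambda\otimes\R$. A \emph{marking} of a K3 surface $X$ is an isometry $\phi\colon H^2(X,\Z)\to\Lambda$. The \emph{period} of $(X,\phi)$ is the point $\phi(H^{2,0}(X))$ of
\[
\Dom:=\{[\sigma]\in\PP(\Lambda\otimes\C)\,:\,q(\sigma,\sigma)=0,\ q(\sigma,\bar\sigma)>0\}.
\]
For $\xi=[\sigma]\in\Dom$, let $P(\xi)\subset\Lambda_\R$ be the positive plane spanned by $\operatorname{Re}\sigma$ and $\operatorname{Im}\sigma$. Its orthogonal $P(\xi)^\perp$ has signature $(1,19)$, and it equals $\phi(H^{1,1}(X,\R))$ when $(X,\phi)$ has period $\xi$. The isotropic lines of $P(\xi)^\perp$ form a sphere of dimension $18$, which we denote by $Q_\xi$.

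The identity component $G\simeq SO^\circ(3,19)$ of $O(\Lambda_\R,q)$ acts transitively on $\Dom$. The group $\Gamma:=G\cap O(\Lambda,q)$ is a lattice in $G$ by the theorem of Borel and Harish-Chandra \cite{BHC}. Let $\Gen\subset\Dom$ be the set of periods orthogonal to no non-zero element of $\Lambda$. It is $\Gamma$-invariant, and its complement is a countable union of hypersurfaces. So $\Gen$ is a Borel set of full measure.

\begin{thm}[Surjectivity of the period map and Torelli theorems]\label{thm:torelli}\leavevmode
\begin{enumerate}
\item[(a)] Each point of $\Dom$ has an open neighbourhood $\Delta$, diffeomorphic to a ball, with a proper holomorphic submersion $\pi\colon\mathcal X\to\Delta$ whose fibres $X_\xi$ are K3 surfaces, and locally constant markings $\phi_\xi$ such that $(X_\xi,\phi_\xi)$ has period $\xi$.
\item[(b)] If $(X,\phi)$ and $(X',\phi')$ have the same period and this period lies in $\Gen$, there is a biholomorphism $u\colon X\to X'$ with $\phi\circ u^*=\pm\phi'$.
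\end{enumerate}
\end{thm}

\paragraph{Periods of the glued surfaces.}

\begin{thm}[Koike--Uehara {\cite[Theorem 1.6 and Section 6]{KU}}]\label{thm:KU}
There are linearly independent $A_1,A_2,A_3\in\Lambda$, with $q(A_i,A_j)=0$ for all $i,j$, that have the following property. If $(x,y)$ is Diophantine and $v=A_1+xA_2+yA_3$, then every point of some non-empty open subset of $\Dom\cap v^\perp$ is the period of a marked K3 surface obtained by the gluing construction.
\end{thm}

In the notation of \cite{KU}, the three classes are $A_{\alpha\beta}$, $A_{\beta\gamma}$ and $-A_{\gamma\alpha}$. We assume nothing about the way the open set depends on $(x,y)$.

\begin{prop}\label{prop:nonnull}
Let $B$ be the set of $\xi\in\Gen$ that are periods of marked K3 surfaces containing a linear Levi-flat hypersurface. Then $B$ is not null.
\end{prop}

\begin{proof}
Let $I\subset\Lambda_\R$ be the totally isotropic space spanned by $A_1,A_2,A_3$. For $\xi\in\Dom$, the space $\ell(\xi):=I\cap P(\xi)^\perp$ is cut out in $I$ by two linear equations, so it is non-zero. It is totally isotropic in a space of signature $(1,19)$, so it is a line. This defines a smooth map $\ell\colon\Dom\to\PP(I)$, whose fibre over $[v]$ is $\Dom\cap v^\perp$.

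Choose a totally isotropic space $I'$ dual to $I$ under $q$. The connected group $SL(I)$ embeds in $G$, acting on $I'$ by the dual representation and trivially on $(I\oplus I')^\perp$. The map $\ell$ is equivariant for this group, which is transitive on $\PP(I)$. Hence $\ell$ is a submersion.

Suppose that $B$ is null. Then so is $B\cup(\Dom\setminus\Gen)$, and by Fubini's theorem this set meets almost every fibre of $\ell$ in a null subset of the fibre. But by Theorem \ref{thm:KU} it contains a non-empty open subset of almost every fibre, a contradiction.
\end{proof}

\section{Density of the Ahlfors classes}\label{sec:dense}

\paragraph{Ahlfors classes.}
Let $(J,f)$ be a collar in a K3 surface $X$, and let $L=f(T\times\{0\})$. Define $a(J,f)\in H^2(X,\R)$ by requiring that, for every closed $2$-form $\beta$ on $X$,
\begin{equation}\label{eq:class}
q\bigl(a(J,f),[\beta]\bigr)=\int_{T\times\{0\}}\eta_J\wedge f^*\beta .
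\end{equation}
In other words, as in \cite{Le}, the class of $\eta_J$ is sent to $H_2(L,\R)$ by Poincar\'e duality, then to $H_2(X,\R)$, and then to $H^2(X,\R)$.

\begin{lem}\label{lem:class}
The class $a=a(J,f)$ is non-zero, of type $(1,1)$, and satisfies $q(a,a)=0$.
\end{lem}

\begin{proof}
Take a basis $(e_0,e,Je)$ of $\R^3$ with $e\in\ker\eta_J$. On this basis the integrand of \eqref{eq:class} takes the value $\eta_J(e_0)\,f^*\beta(e,Je)$. If $\beta$ is a K\"ahler form, which exists by \cite{Si}, this value never vanishes. Hence $a\neq0$. If $\beta$ is a holomorphic $2$-form, it vanishes identically. Hence the real class $a$ is of type $(1,1)$. Finally, any real $2$-cycle in $L$ is homologous to one in the disjoint hypersurface $f(T\times\{1/2\})$. So the image of $H_2(L,\R)$ is totally isotropic, and $q(a,a)=0$.
\end{proof}

The line $\alpha(L):=\R\,a(J,f)$ is the \emph{Ahlfors class} of $L$. It does not depend on the collar. Indeed, a closed $1$-form on $T$ that vanishes on the leaves is cohomologous to its average under translations, which is a multiple of $\eta_J$.

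\paragraph{Dependence on the period.}
For $\xi\in\Gen$, choose a marked K3 surface $(X,\phi)$ with period $\xi$ and put
\[
\Ahl(\xi):=\{\phi(\alpha(L))\,:\,L\subset X\text{ is a linear Levi-flat hypersurface}\}\subset Q_\xi .
\]
By Theorem \ref{thm:torelli}, such a surface exists and $\Ahl(\xi)$ does not depend on its choice. For $\xi\notin\Gen$, put $\Ahl(\xi):=\varnothing$. Thus $\Ahl(\xi)\neq\varnothing$ exactly when $\xi\in B$. Replacing $\phi$ by $\gamma\circ\phi$ gives
\begin{equation}\label{eq:equiv}
\Ahl(\gamma\xi)=\gamma\Ahl(\xi)\qquad(\gamma\in\Gamma).
\end{equation}
The next lemma is proved in the appendix.

\begin{lem}\label{lem:meas}
There is a $\sigma$-compact set $S\subset\Dom\times\PP(\Lambda_\R)$ such that $\Ahl(\xi)=\{p:(\xi,p)\in S\}$ for every $\xi\in\Gen$.
\end{lem}

\paragraph{Hemispheres.}
We use Moore's theorem in the following form. It applies to our $G$ and $\Gamma$.

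\begin{thm}[Moore \cite{Mo}; see {\cite[Theorem 2.2.6]{Zi}}]\label{thm:moore}
Let $G$ be a connected Lie group with simple Lie algebra and finite centre, $\Gamma$ a lattice in $G$, and $K$ a closed non-compact subgroup. A Borel set $E\subset G$ with $\Gamma EK=E$ is null or has null complement.
\end{thm}

Fix $\xi_0\in\Dom$ and coordinates on $P(\xi_0)^\perp$ in which $q=t^2-x_1^2-\dots-x_{19}^2$. Setting $t=1$ identifies $Q_{\xi_0}$ with the unit sphere of $\R^{19}$. Let $H\simeq SO^\circ(1,19)$ be the subgroup of $G$ that acts on these coordinates and fixes $P(\xi_0)$ pointwise. It fixes $\xi_0$ and acts on the sphere. The open hemisphere $U:=\{x_{19}>0\}\subset Q_{\xi_0}$ has two properties.
\begin{enumerate}
\item[(i)] It is preserved by the closed non-compact subgroup $K\subset H$ of hyperbolic rotations of the $(t,x_1)$-plane.
\item[(ii)] There are $h_1,h_2,\ldots\in H$ such that the sets $h_iU$ form a base of the topology of $Q_{\xi_0}$. Indeed, the hyperbolic rotations of the $(t,x_{19})$-plane send $U$ to the caps $\{x_{19}>c\}$, for all $-1<c<1$, and $SO(19)$ moves the centre of a cap to any point.
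\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the set
\[
E:=\{g\in G\,:\,\Ahl(g\xi_0)\cap gU\neq\varnothing\}.
\]
By Lemma \ref{lem:meas}, it is the intersection of the Borel set $\{g:g\xi_0\in\Gen\}$ with the projection to $G$ of the $\sigma$-compact set $\{(g,p)\in G\times U:(g\xi_0,gp)\in S\}$. So $E$ is Borel. By \eqref{eq:equiv} and (i), we have $\Gamma EK=E$.

Since $h_i$ fixes $\xi_0$, an element $g$ lies in $Eh_i^{-1}$ if and only if $\Ahl(g\xi_0)$ meets $gh_iU$. By (ii), the sets $gh_iU$ form a base of the topology of $Q_{g\xi_0}$. Therefore
\[
\bigcup_i Eh_i^{-1}=\{g:g\xi_0\in B\},\qquad
\bigcap_i Eh_i^{-1}=\{g:\Ahl(g\xi_0)\text{ is dense in }Q_{g\xi_0}\}.
\]
The map $g\mapsto g\xi_0$ is a surjective submersion, so a subset of $\Dom$ is null if and only if its preimage in $G$ is null. By Proposition \ref{prop:nonnull}, the union above is not null, and hence $E$ is not null. By Theorem \ref{thm:moore}, $E$ has full measure, and hence so does the intersection.

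Thus $\Ahl(\xi)$ is dense in $Q_\xi$ for almost every $\xi\in\Gen$. If $(X,\phi)$ is any marked K3 surface with such a period, then $\phi$ identifies the quadric of $X$ with $Q_\xi$ and its set of Ahlfors classes with $\Ahl(\xi)$. These classes are therefore dense, and in particular there are infinitely many hypersurfaces.
\end{proof}

\begin{rem}
As in \cite{Le}, the hypersurfaces obtained have dense leaves and can be told apart in homology. If the leaves of $L$ were not dense, $\eta_J$ would be proportional to a rational form. Then $\alpha(L)$ would be a rational line in $H^{1,1}(X,\R)$, which is impossible for $\xi\in\Gen$. Moreover, the image of $H_2(L,\R)$ in $H^2(X,\R)$ is totally isotropic, so it meets $H^{1,1}(X,\R)$ exactly in $\alpha(L)$. Distinct Ahlfors classes thus come from distinct images.
\end{rem}

\appendix
\section*{Appendix: Measurability}

\begin{proof}[Proof of Lemma \ref{lem:meas}]
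Cover $\Dom$ by countably many sets $\Delta$ as in Theorem \ref{thm:torelli}(a). It suffices to show that each set
\[
S_\Delta:=\bigl\{\bigl(\xi,[\phi_\xi(a(J,f))]\bigr)\,:\,\xi\in\Delta,\ (J,f)\text{ is a collar in }X_\xi\bigr\}
\]
is $\sigma$-compact, since their union $S$ then has the required fibres over $\Gen$.

Give $N$ its flat metric and $\mathcal X$ any Riemannian metric, and exhaust $\Delta$ by an increasing sequence of compact sets $\Delta_n$. Let $S_n\subset S_\Delta$ be the subset obtained from those $(\xi,J,f)$ for which $\xi\in\Delta_n$, $\|J\|\leq n$, and $f\colon N\to\mathcal X$ is $n$-bi-Lipschitz onto its image. Any collar can be precomposed with $(x,s)\mapsto(x,s/2)$, with $J$ conjugated accordingly. This does not change $L$, and the new map extends to a smooth embedding of $T\times[-1,1]$, so it is bi-Lipschitz. Hence $S_\Delta=\bigcup_nS_n$. We show that each $S_n$ is compact.

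Let $(\xi_k,J_k,f_k)$ be a sequence of triples satisfying these bounds. The maps $f_k$ take values in the compact set $\pi^{-1}(\Delta_n)$. By the Arzel\`a--Ascoli theorem, we may pass to a subsequence such that $\xi_k\to\xi$, $J_k\to J$, and $f_k\to f$ uniformly. The limit satisfies the same bounds and $J^2=-1$. In particular $f$ is injective, and it takes values in $X_\xi$.

The linear maps $M_k:=(1-J_kJ)/2$ tend to the identity and satisfy $M_kJ=J_kM_k$. For $z\in N$, the maps $w\mapsto f_k(z+M_kw)$ are therefore holomorphic on a fixed neighbourhood of $0$ in $(\R^4,J)$, and they converge uniformly to $w\mapsto f(z+w)$. By Weierstrass's theorem, applied in a chart of $\mathcal X$, the map $f$ is holomorphic on $N_J$ and $df_k\to df$ locally uniformly. Thus $(J,f)$ is a collar in $X_\xi$.

It remains to see that the classes converge. By Ehresmann's theorem the family is smoothly trivial. So for each $\lambda\in\Lambda_\R$ there is a closed $2$-form $\beta$ on $\mathcal X$ whose restriction to each fibre represents $\lambda$ in the marking. By \eqref{eq:class},
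\[
q\bigl(\phi_{\xi_k}(a(J_k,f_k)),\lambda\bigr)=\int_{T\times\{0\}}\eta_{J_k}\wedge f_k^*\beta
\ \longrightarrow\ \int_{T\times\{0\}}\eta_J\wedge f^*\beta=q\bigl(\phi_\xi(a(J,f)),\lambda\bigr).
\]
Hence $\phi_{\xi_k}(a(J_k,f_k))\to\phi_\xi(a(J,f))$. The limit is non-zero by Lemma \ref{lem:class}, so the convergence also holds in $\PP(\Lambda_\R)$. This proves that $S_n$ is compact.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB} M. Abert, N. Bergeron, I. Biringer, T. Gelander, N. Nikolov, J. Raimbault and I. Samet, \emph{On the growth of $L^2$-invariants of locally symmetric spaces, II: exotic invariant random subgroups in rank one}, arXiv:1612.09510.

\bibitem{Ar} V. I. Arnol'd, \emph{Bifurcations of invariant manifolds of differential equations, and normal forms of neighborhoods of elliptic curves}, Funkcional. Anal. i Prilo\v zen. \textbf{10} (1976), no.~4, 1--12.

\bibitem{BHC} A. Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. (2) \textbf{75} (1962), 485--535.

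\bibitem{GL} I. Gekhtman and A. Levit, \emph{Stationary random subgroups in negative curvature}, arXiv:2303.04237.

\bibitem{Gh} \'E. Ghys, \emph{Topologie des feuilles g\'en\'eriques}, Ann. of Math. (2) \textbf{141} (1995), 387--422.

\bibitem{Hu} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem{KU} T. Koike and T. Uehara, \emph{A gluing construction of K3 surfaces}, arXiv:1903.01444.

\bibitem{Le} F. Lequen, \emph{Presque toute surface K3 contient une infinit\'e d'hypersurfaces Levi-plates lin\'eaires}, J. \'Ec. polytech. Math. \textbf{10} (2023), 815--836. Our references are to the version arXiv:2109.08097.

\bibitem{LN} A. Lins Neto, \emph{A note on projective Levi flats and minimal sets of algebraic foliations}, Ann. Inst. Fourier \textbf{49} (1999), 1369--1385.

\bibitem{Mo} C. C. Moore, \emph{Ergodicity of flows on homogeneous spaces}, Amer. J. Math. \textbf{88} (1966), 154--178.

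\bibitem{Oh} T. Ohsawa, \emph{A Levi-flat in a Kummer surface whose complement is strongly pseudoconvex}, Osaka J. Math. \textbf{43} (2006), 747--750.

\bibitem{Si} Y.-T. Siu, \emph{Every K3 surface is K\"ahler}, Invent. Math. \textbf{73} (1983), 139--150.

\bibitem{Ve} M. Verbitsky, \emph{Ergodic complex structures on hyperk\"ahler manifolds}, Acta Math. \textbf{215} (2015), 161--182.

\bibitem{Zi} R. J. Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
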